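\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[A short proof of the formation of singularities]{A short proof of the formation of singularities for a family of 1D quasilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\begin{abstract}
We give a short proof of Sugiyama's blow-up theorem for the equation
$u_{tt}=c(u)^2u_{xx}+\lambda c(u)c'(u)(u_x)^2$ with $0<\lambda\le 1$.
A power of the Jacobian of the characteristic flow turns the equation for the large Riemann variable into a linear system of two ordinary differential equations. All assertions of the theorem are read off from this system, with no energy identity and no comparison argument. The proof also determines the blow-up time up to $O(\e)$, where $\e$ is the width of the initial pulse, and improves the bound for the small Riemann variable from $O(\e^\lambda)$ to $O(\e)$.
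\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and known results}
This paper is about the breakdown of smooth solutions to the Cauchy problem
\begin{equation}\label{req}
\left\{
\begin{array}{l}
u_{tt}=c(u)^2u_{xx}+\lambda c(u)c'(u)(u_x)^2,\quad t>0,\ x\in\R,\\[2pt]
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x),\quad x\in\R.
\end{array}
\right.
\end{equation}
Here $\lambda$ is a parameter, and the wave speed $c$ is smooth near $0$ with
\[
c(0)=c_0>0,\qquad c'(0)=c_1>0.
\]
The family \eqref{req} goes back to Glassey, Hunter, and Zheng \cite{GHZ2}. Its solutions are usually studied through the Riemann variables
\[
R=u_t+c(u)u_x,\qquad S=u_t-c(u)u_x.
\]

For $\lambda=2$, the equation is a form of the $p$-system, for which gradient blow-up is classical (see Lax \cite{lax}, and Chen, Pan, and Zhu \cite{CPZ} for large data).

For $\lambda=1$, it is the variational wave equation. Glassey, Hunter, and Zheng \cite{GHZ} used conservation of energy to keep $R$ small while $S$ blows up. Two-sided bounds for the breaking time were given by Galtung and Grunert \cite{GG}, and global weak solutions were constructed by Bressan and Zheng \cite{BZ}.

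For $\lambda=0$, Sugiyama \cite{s0} has proved global existence for large data when $c$ is bounded, uniformly positive, and increasing, with bounded derivative.

For $0<\lambda\le1$, blow-up was established by Sugiyama \cite{s}, who replaced the energy with an $L^{2/\lambda}$ estimate. His solutions have the H\"older exponent $1-\lambda/2$ predicted by Chen and Shen \cite{CS}. In \cite{s2} he treats $1<\lambda<2$, under an extra condition on the data, by combining the $L^{2/\lambda}$ estimate with a comparison principle for the suprema of $S$, $-S$, and $-R$.

Our aim is a simpler proof of the results of \cite{s}. Apart from the local existence theory, it uses only calculus and the Gronwall inequality.

\subsection{Assumptions on initial data}
As in \cite{GHZ,s}, fix $\phi\in C_0^\infty(\R)$ with $\phi'(0)<0$, and for $\e>0$ take
\begin{equation}\label{data}
u_0(x)=\e\phi(x/\e),\qquad u_1(x)=-c(u_0(x))u_0'(x).
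\end{equation}
In terms of the Riemann variables,
\begin{equation}\label{dataRS}
R(0,x)=0,\qquad S(0,x)=S_0(x):=-2c(u_0(x))\phi'(x/\e).
\end{equation}
The lifespan $T^*$ is the supremum of those $T$ for which a smooth solution exists on $[0,T]\times\R$, with $u_t$ and $u_x$ bounded and $\inf c(u)>0$. We also put
\[
T_\phi=\frac{2}{\lambda c_1\max(-\phi')}.
\]

\subsection{Main theorems}
The first theorem contains \cite[Theorem 1.1]{s}.

\begin{theorem}\label{main}
Let $0<\lambda\le1$. There are $\e_0,C>0$, depending only on $c$, $\lambda$, and $\phi$, such that for $0<\e\le\e_0$ the solution of \eqref{req} with data \eqref{data} satisfies
\begin{gather}
|T^*-T_\phi|\le C\e,\label{life}\\
\limsup_{t\to T^*}\bigl(\|u_t(t)\|_{L^\infty}+\|u_x(t)\|_{L^\infty}\bigr)=\infty.\label{blow}
\end{gather}
Moreover, for all $0\le t<T^*$ and $x\in\R$,
\begin{gather}
|u_t+c(u)u_x|\le C\e,\label{r-es}\\
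\int_\R\bigl(|u_t|^{2/\lambda}+|u_x|^{2/\lambda}\bigr)\,dx\le C\e,\label{lp-es}\\
c_0/2\le c(u)\le2c_0.\label{c-es}
\end{gather}
\end{theorem}

The statement in \cite{s} has $T^*\le C$ in place of \eqref{life}, and $C\e^\lambda$ on the right of \eqref{r-es}. The further properties of the solution found in \cite{s} also follow quickly.

\begin{theorem}\label{holder}
For $s,t\in[0,T^*)$ and $x,x'\in\R$, the solution in Theorem \ref{main} obeys
\begin{equation}\label{hol-es}
|u(t,x)-u(s,x')|\le C\bigl(|t-s|^{1-\lambda/2}+|x-x'|^{1-\lambda/2}\bigr).
\end{equation}
Consequently $u(t,\cdot)$ has a uniform limit $u(T^*,\cdot)$, and \eqref{hol-es} holds for $s,t\in[0,T^*]$.
\end{theorem}

\begin{remark}\label{rem}
There is a point $x^*$ such that $u_t\to+\infty$ and $u_x\to-\infty$ as $(t,x)\to(T^*,x^*)$ with $t<T^*$. In particular, the upper limit in \eqref{blow} is a limit.
\end{remark}

\subsection{Strategy and ideas of the proof}
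The proof in \cite{s} starts from a balance law for $|R|^{2/\lambda}+|S|^{2/\lambda}$. This law is integrated first over the line and then over characteristic triangles. Together with a sign lemma for $R$ and the H\"older inequality, it closes a bootstrap for $u$ and $R$. Blow-up then follows by comparison with a perturbed Riccati equation.

We replace these steps with a change of unknowns. Let $X(t,\alpha)$ be the flow of the plus characteristics, and write
\[
S=\frac zy,\qquad y=(\partial_\alpha X)^{\lambda/2}.
\]
The pair $(y,z)$ solves a linear system whose coefficients are bounded as long as $R$ is, however large $S$ may be. In this system $z$ changes only by $O(\rho)$, where $\rho=\sup|R|$. One integration of the equation for $R$ then gives $\rho\le C(\e+\rho^2)$, so that $\rho=O(\e)$. Hence $y$ is an explicit affine function of $t$ up to $O(\e)$, and it cannot stay positive much beyond $T_\phi$. The estimate \eqref{lp-es} plays no part in this argument. It comes at the end from $|S|^{2/\lambda}dx=|z|^{2/\lambda}d\alpha$.

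The devices involved are known. Weighting a gradient by the characteristic Jacobian, and detecting blow-up by the vanishing of that Jacobian, is standard for shocks. See John \cite{john} and Christodoulou \cite{chr}, and Zhao \cite{zhao} for a recent use of the resulting linear system. Sarria and Saxton \cite{SS} linearized a Riccati equation by a power of the Jacobian for the generalized Proudman--Johnson equation. For \eqref{req} itself, the closest variables are those of Chen and Shen \cite{CS} (see Subsection \ref{ss:CS}). The plan of keeping $R$ small through a bound for $\int S^2\,dt$ on minus characteristics is that of \cite{GHZ,s}. Our contribution is the observation that one linear system yields this bound, the blow-up, and \eqref{lp-es} together.

Section 2 derives the linear system. Theorem \ref{main} is proved in Section 3, and Theorem \ref{holder} and Remark \ref{rem} in Section 4. Section 5 contains two comments.

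\medskip
\noindent{\bf Notation}

Positive constants depending only on $c$, $\lambda$, and $\phi$ are written $C$, and $O(\e)$ is a quantity of absolute value at most $C\e$. Throughout, $0<\e\le1$ and
\[
p=\frac2\lambda\ge2,\qquad g(u)=\frac{\lambda c'(u)}{4c(u)},\qquad D_\pm=\partial_t\pm c(u)\partial_x .
\]

\section{Preliminary}

\subsection{Basic formulation for $R$ and $S$}\label{ss:basic}
By changing $c$ outside a small interval $[-\delta,\delta]$, we arrange that $c$ is smooth on $\R$ with bounded derivatives and that $c_0/2\le c\le2c_0$. Then $g$ is bounded and Lipschitz. We work with this modified speed, and check at the end of Section 3 that the solution never leaves $(-\delta,\delta)$.

As in \cite{s}, we use the standard local theory (see \cite{HKM,taylor}), in the following form. For data in $C_0^\infty(\R)$, problem \eqref{req} has a unique smooth solution on a maximal strip $[0,T^*)\times\R$. The function $u(t,\cdot)$ vanishes at distance greater than $2c_0t$ from the support of the data. If $T^*<\infty$, then \eqref{blow} holds.

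The definitions of $R$ and $S$ give
\begin{equation}\label{basic}
D_+u=R,\qquad u_t=\frac{R+S}2,\qquad u_x=\frac{R-S}{2c},\qquad c'u_x=pg\,(R-S).
\end{equation}
By \eqref{req}, we have $D_-R=c'u_x(\lambda cu_x+S)$ and $D_+S=c'u_x(\lambda cu_x-R)$. Since $\lambda cu_x=(R-S)/p$, these equations read
\begin{align}
D_-R&=g\,(R-S)\bigl(R+(p-1)S\bigr),\label{eqR}\\
D_+S&=-g\,(R-S)\bigl(S+(p-1)R\bigr).\label{eqS}
\end{align}

\subsection{Key identities}
For $0\le t<T^*$, define the plus characteristics by
\[
X_t(t,\alpha)=c\bigl(u(t,X(t,\alpha))\bigr),\qquad X(0,\alpha)=\alpha.
\]
Being the flow of a smooth bounded vector field, $X(t,\cdot)$ is a diffeomorphism of $\R$ with $X_\alpha>0$. In formulas involving $\alpha$, the functions $u,c,g,R,S$ are evaluated at $(t,X(t,\alpha))$. Set
\[
y=(X_\alpha)^{1/p}>0,\qquad z=yS.
\]

\begin{lemma}\label{key}
The pair $(y,z)$ solves the linear system
\begin{equation}\label{lin}
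y_t=g\,(Ry-z),\qquad z_t=-(p-1)R\,y_t,\qquad (y,z)|_{t=0}=(1,S_0).
\end{equation}
If a minus characteristic, that is, a solution of $x_-'=-c(u(t,x_-))$, is written as $x_-(t)=X(t,\alpha(t))$, then $\alpha'(t)<0$, and along this curve
\begin{equation}\label{cross}
S^2=\frac{y^{p-2}z^2}{2c}\,|\alpha'(t)|.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{basic}, $X_{\alpha t}=c'u_xX_\alpha=pg(R-S)X_\alpha$. Hence $y_t=g(R-S)y$, which is the first equation. Now \eqref{eqS} says that $yD_+S=-(S+(p-1)R)y_t$, so
\[
z_t=Sy_t+yD_+S=-(p-1)Ry_t.
\]
Differentiating $x_-(t)=X(t,\alpha(t))$ gives $-c=c+y^p\alpha'$. Thus $\alpha'=-2c/y^p$, and \eqref{cross} follows from $S=z/y$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $T_1=\min\{T^*,2T_\phi\}$. By finite propagation speed and $|X(t,\alpha)-\alpha|\le2c_0t$, there is a bounded interval $I$, independent of $\e$, which contains the supports of $R(t,\cdot)$ and $S(t,\cdot)$ for $t<T_1$, both in the variable $x$ and in the variable $\alpha$. By \eqref{dataRS},
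\begin{equation}\label{S0}
|S_0|\le C,\quad\text{and $S_0$ vanishes outside an interval of length $C\e$.}
\end{equation}

\subsection{An estimate via the bootstrap argument}
We claim that, for small $\e$,
\begin{equation}\label{apriori}
y+|z|\le C,\qquad |R|+|z-S_0(\alpha)|+|u|\le C\e\qquad\text{on }[0,T_1)\times\R.
\end{equation}

For $T<T_1$, let $\rho=\rho(T)=\sup_{[0,T]\times\R}|R|$, and suppose that $\rho\le1$. Then the coefficients and the data of the linear system \eqref{lin} are bounded by $C$, and $T\le 2T_\phi$. The Gronwall inequality, followed by the second equation of \eqref{lin}, gives
\begin{equation}\label{yz}
y+|z|+|y_t|\le C,\qquad |z-S_0(\alpha)|\le C\rho\qquad\text{on }[0,T]\times\R.
\end{equation}
Since $p\ge2$, it follows that $y^{p-2}z^2\le C(S_0(\alpha)^2+\rho^2)$, a bound which does not involve $t$. Therefore, by \eqref{cross} and \eqref{S0}, on every minus characteristic
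\[
\int_0^TS^2\,dt\le C\int_I\bigl(S_0(\alpha)^2+\rho^2\bigr)\,d\alpha\le C(\e+\rho^2).
\]
Now $R(0,\cdot)=0$, and $|D_-R|\le C(R^2+S^2)$ by \eqref{eqR}. Integration along the minus characteristics yields
\begin{equation}\label{boot}
\rho\le K(\e+\rho^2),
\end{equation}
with a constant $K\ge1$ depending only on $c$, $\lambda$, and $\phi$.

If $4K^2\e<1$, the value $\rho=2K\e$ is less than $1$ and violates \eqref{boot}. As $\rho(T)$ is continuous and $\rho(0)=0$, we conclude that $\rho(T)<2K\e$ for all $T<T_1$. The claim \eqref{apriori} follows from \eqref{yz} and, for $u$, from $D_+u=R$ and $|u_0|\le C\e$.

\subsection{Formation of the singularity}
Insert \eqref{apriori} and \eqref{dataRS} into the first equation of \eqref{lin}:
\[
y_t=-g(0)S_0(\alpha)+O(\e)=\frac{\lambda c_1}2\,\phi'(\alpha/\e)+O(\e).
\]
Hence, for $0\le t<T_1$,
\begin{equation}\label{y}
y(t,\alpha)=1+\frac{\lambda c_1}2\,\phi'(\alpha/\e)\,t+O(\e),\qquad
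\inf_\alpha y(t,\alpha)=1-\frac t{T_\phi}+O(\e).
\end{equation}
Because $y>0$, this forces $T_1\le T_\phi+C\e$, which is less than $2T_\phi$ for small $\e$. So $T^*=T_1\le T_\phi+C\e$. In particular \eqref{blow} holds, and \eqref{apriori} is valid on the whole lifespan, which proves \eqref{r-es}.

Since $R$ and $z=yS$ are bounded, \eqref{blow} requires
\begin{equation}\label{y0}
\liminf_{t\to T^*}\ \inf_\alpha y(t,\alpha)=0.
\end{equation}
By \eqref{y}, this gives $T^*\ge T_\phi-C\e$, and \eqref{life} is proved.

At fixed $t$ we have $dx=y^p\,d\alpha$. Thus \eqref{apriori} and \eqref{S0} give
\[
\int_\R\bigl(|R|^p+|S|^p\bigr)\,dx=\int_I\bigl(|Ry|^p+|z|^p\bigr)\,d\alpha
\le C\int_I\bigl(\e^p+|S_0|^p\bigr)\,d\alpha\le C\e,
\]
which is \eqref{lp-es} in view of \eqref{basic}.

Finally, $|u|\le C\e<\delta$ on $[0,T^*)\times\R$ for small $\e$. Hence $u$ solves \eqref{req} with the original speed $c$, and \eqref{c-es} holds for that speed. By uniqueness and \eqref{blow}, $T^*$ is also the lifespan for the original problem. This proves Theorem \ref{main}. \qed

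\section{Properties of the blow-up solution}

\subsection{Proof of Theorem \ref{holder}}
The H\"older inequality and \eqref{lp-es} give
\[
|u(s,x)-u(s,x')|\le C|x-x'|^{1-1/p}.
\]
For the time variable, we move along a plus characteristic. Write $x=X(t,\alpha)$ and $\bar x=X(s,\alpha)$, so that $|x-\bar x|\le2c_0|t-s|$. Since $D_+u=R$ is bounded,
\begin{align*}
|u(t,x)-u(s,x)|&\le|u(t,x)-u(s,\bar x)|+|u(s,\bar x)-u(s,x)|\\
&\le C|t-s|+C|t-s|^{1-1/p}.
\end{align*}
As $|t-s|\le2T_\phi$ and $1/p=\lambda/2$, we obtain \eqref{hol-es}. The last assertion follows from the Cauchy criterion. \qed

\subsection{Proof of the assertion in Remark \ref{rem}}
Wherever $y\le1/2$, formula \eqref{y} gives $-\phi'(\alpha/\e)\ge1/C$ for small $\e$. Then $z\ge1/C$ by \eqref{dataRS} and \eqref{apriori}, so $S\ge1/(Cy)$. By \eqref{basic} and the boundedness of $R$, it is therefore enough to find $x^*$ such that $y(t,\alpha)\to0$ as $(t,X(t,\alpha))\to(T^*,x^*)$.

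Since $X_t$ and $y_t$ are bounded, $X$ and $y$ extend continuously to $t=T^*$. We have $y=1$ for $\alpha\notin I$, so \eqref{y0} provides $\alpha^*$ with $y(T^*,\alpha^*)=0$. Put $x^*=X(T^*,\alpha^*)$. If $(t_n,X(t_n,\alpha_n))\to(T^*,x^*)$, then $(\alpha_n)$ is bounded, and each of its limit points $\beta$ satisfies
\[
\int_{\alpha^*}^{\beta}y(T^*,\alpha)^p\,d\alpha=X(T^*,\beta)-x^*=0.
\]
Thus $y(T^*,\beta)=0$, whether or not $\beta=\alpha^*$. Hence $y(t_n,\alpha_n)\to0$. \qed

\section{Concluding remarks}

\subsection{The variables of Chen and Shen}\label{ss:CS}
Following \cite{BZ}, Chen and Shen \cite{CS} rewrote \eqref{req} as a semilinear system in two characteristic coordinates. Their parameter is half of our $\lambda$. In our notation, the unknowns which they attach to $S$ are
\[
v=2\arctan\frac zy,\qquad q=\Bigl(\frac{y^2+z^2}{1+S_0^2}\Bigr)^{1/\lambda}.
\]
These are essentially polar coordinates in the $(y,z)$-plane. The evolution becomes linear when one passes to Cartesian coordinates and keeps $t$ as an independent variable.

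\subsection{The case $1<\lambda<2$}
Lemma \ref{key} holds for every $\lambda>0$. The restriction $\lambda\le1$ enters through the bound $y^{p-2}\le C$ used after \eqref{yz}. For $1<\lambda<2$ this factor is singular at $y=0$, and the argument above no longer bounds $R$. For blow-up in that range we refer to \cite{s2}.

\end{document}
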